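\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{CYCLIC SPLITTING OF $p$-PRIMARY COHOMOLOGY CLASSES OF TORI OVER ARBITRARY FIELDS OF CHARACTERISTIC $p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that over any field $K$ of characteristic $p$, every $p^n$-torsion class in the higher cohomology of a torus is split by a cyclic extension of $p$-power degree. If $[K:K^p]=p^r$, then degree at most $p^{nr}$ suffices, and this bound is optimal. In particular, over a global function field a class of order $p^n$ is split by a cyclic extension of degree exactly $p^n$, whatever the torus. The underlying result is that a purely inseparable splitting field can always be traded for a cyclic one of no larger degree. We also treat torsors under reductive groups and, over global function fields, classes of order prime to $p$.
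\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a torus over a field $K$, and let $\xi\in\rH^i(K,T)$ with $i>0$. An extension $L/K$ \emph{splits} $\xi$ if $\xi_L=0$. For $i=1$, this says that the corresponding torsor has an $L$-point. The order of $\xi$, called its period, divides the degree of every finite splitting field, and the greatest common divisor of these degrees is called the index. One would like to know how small a splitting field can be, and how simple its Galois theory.

Suppose that $K$ has characteristic $p>0$ and that $p^n\xi=0$. Inseparable splitting fields are then easy to find. The field $K^{1/p^n}$ is one, and when $i=1$ there is one of degree dividing $p^{n\dim T}$ (see \cite{BR} and \cite[\S1]{Ros}). Separable splitting fields of $p$-power degree are harder to produce. A theorem of Gabber, Liu and Lorenzini \cite[Th.\,9.2]{GLL} controls the greatest common divisor of the degrees of the separable points of a torsor, but not the degree of any one point.

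For a global function field $K$, such splitting fields were constructed by Rosengarten \cite{Ros} using arithmetic duality. He proved that $\xi$ is split by a solvable separable $p$-primary extension of degree at most
\begin{equation}\label{oldbound}
(p^n)^{1+cm\log(m)^3},
\end{equation}
where $m$ is the degree of a Galois extension splitting $T$ and $c$ is an absolute constant. He also proved, for every prime $\ell$, that $\ell$-primary classes of tori vanish over every Galois $\ell$-primary extension of $K$ all of whose local degrees are infinite. Two questions remain, the first of which is raised in \cite{Ros}:

\medskip
\noindent (1) What is the correct exponent in (\ref{oldbound}), and how does it depend on the kind of extension allowed?

\medskip
\noindent (2) Does a separable splitting field of $p$-power degree exist when $K$ is an arbitrary field of characteristic $p$?

\medskip
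We answer both.

\begin{definition}
A \emph{cyclic $p$-extension} is a finite Galois extension, possibly trivial, whose group is cyclic of $p$-power order. The \emph{$p$-rank} of a field $K$ of characteristic $p$ is the $r\in\{0,1,\dots,\infty\}$ with $[K:K^p]=p^r$.
\end{definition}

\begin{theorem}\label{main}
Let $K$ be any field of characteristic $p$, of $p$-rank $r$. Let $T$ be a $K$-torus of dimension $d$, and let $\xi\in\rH^i(K,T)[p^n]$ with $i>0$. Then $\xi$ is split by a cyclic $p$-extension $L/K$. If $r<\infty$, one may take $[L:K]\le p^{nr}$. If $i=1$, one may take $[L:K]\le p^{n\min(r,d)}$.
\end{theorem}

Global function fields have $p$-rank $1$. So the exponent in (\ref{oldbound}) can be replaced by $1$, even if the extension is required to be cyclic.

\begin{corollary}\label{global}
Let $K$ be a global function field of characteristic $p$, or any field of characteristic $p$ with $[K:K^p]\le p$. For every $K$-torus $T$ and every $i>0$, a class of order $p^n$ in $\rH^i(K,T)$ is split by a cyclic extension of degree exactly $p^n$.
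\end{corollary}

Theorem \ref{main} is a consequence of the following more precise statement.

\begin{theorem}\label{transfer}
Let $K$ be a field of characteristic $p$, $T$ a $K$-torus, and $\xi\in\rH^i(K,T)$ with $i>0$. If $\xi$ is split by a purely inseparable extension of degree $p^e$, then it is split by a cyclic extension of degree dividing $p^e$.
\end{theorem}

\begin{remark}\label{mult}
These three results hold also for classes in the fppf cohomology group $\rH^2(K,M)$, where $M$ is any $K$-group of multiplicative type and of finite type. Indeed, by Lemma \ref{resolutions} such a class has the same order and the same splitting fields as a class in $\rH^2$ of a torus. This sharpens the bound (\ref{oldbound}) obtained in \cite{Ros} for finite $M$.
\end{remark}

One might hope that over every field there is a bound in terms of $n$ and $m$, as in (\ref{oldbound}), or in terms of the index. Both hopes fail, and the bound $p^{nr}$ cannot be lowered.

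\begin{theorem}\label{optimal}
Fix a prime $p$ and an integer $n\ge1$. There is an integer $m$ with the following property. For every integer $r\ge1$ and each $i\in\{1,2\}$, there are a field $K$ of characteristic $p$ and $p$-rank $r$, a $K$-torus $T$, and a class $\xi\in\rH^i(K,T)$ of order $p^n$, such that
\begin{itemize}
\item[(i)] some Galois extension of degree $m$ splits both $T$ and $\xi$;
\item[(ii)] every splitting field of $\xi$ of $p$-power degree has degree at least $p^{nr}$.
\end{itemize}
\end{theorem}

We next give a counterpart, over arbitrary fields, of Rosengarten's vanishing theorem for large extensions.

\begin{theorem}\label{infinite}
Let $K$ be a field of characteristic $p$.
\begin{itemize}
\item[(i)] If $L$ is the maximal abelian pro-$p$ extension of $K$, then $\rH^i(L,T)[p^\infty]=0$ for every $L$-torus $T$ and every $i>0$.
\item[(ii)] If $K$ is countable and has a cyclic extension of degree $p$, then the same vanishing holds for some Galois extension $L/K$ with group $\Z_p$.
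\end{itemize}
\end{theorem}

A torsor under a torus is $p$-primary exactly when it has a purely inseparable point. The latter condition makes sense for noncommutative groups as well.

\begin{theorem}\label{reductive}
Let $K$ be a field of characteristic $p$ and $p$-rank $r$, and let $G$ be a connected reductive $K$-group of absolute rank $d$. Let $W$ be its absolute Weyl group, let $\Theta$ be the finite image of the absolute Galois group in the automorphism group of its based root datum, and let $p^k$ be the $p$-part of $|W|^2|\Theta|$. Suppose that a $G$-torsor $X$ has a point over a purely inseparable extension of degree $p^e$.
\begin{itemize}
\item[(i)] The torsor $X$ has a point over a cyclic extension of degree dividing $p^{k\min(r,2d)}$.
\item[(ii)] If $K$ is a global function field, then $X$ has a point over a cyclic extension of degree dividing $p^e$.
\end{itemize}
\end{theorem}

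We do not know whether (ii) holds over every field. Nor do we determine, in general, the best bound in Theorem \ref{main} that depends on $p$, $n$ and $d$ alone; see Remark \ref{dimension}.

Corollary \ref{global} is special to the prime $p$: Borovoi and Reichstein \cite{BR} give torsors under tori of period $2$ and index divisible by $4$ over global fields of odd characteristic. They also bound the index of such torsors. For completeness we record the sharp bound for cyclic splitting at the other primes.

\begin{theorem}\label{otherprimes}
Let $K$ be a global function field and $\ell\ne\mathrm{char}(K)$ a prime. Let $T$ be a $K$-torus split by a finite Galois extension with group $\Delta$, and let $\ell^a$ be the $\ell$-part of the exponent of $\Delta$. Then every $\xi\in\rH^i(K,T)[\ell^n]$ with $i>0$ is split by a cyclic extension of degree dividing $\ell^{n+a}$. For all $\ell$, $n\ge1$ and $a\ge0$, there are examples with $i=2$ whose index is $\ell^{n+a}$.
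\end{theorem}

For $T=\Gm$, Theorem \ref{transfer} belongs to the classical theory of $p$-algebras of Albert \cite[Ch.\,VII]{Albert}; see also Hood \cite{Hood}. The closest earlier result is due to Chapman, Florence and McKinnie \cite[\S4]{CFM}. They show that finitely many central simple $K$-algebras with a common simple purely inseparable splitting field have a common cyclic splitting field of the same degree. This is the case of split tori and simple extensions.

For a nonsplit torus the difficulty is that one must split Brauer classes of a separable extension of $K$ by a cyclic extension of $K$ itself. Our proof goes as follows. Because the absolute Galois group has $p$-cohomological dimension at most $1$, a class split by a purely inseparable extension $K'/K$ comes from a Brauer class of an \'etale $K$-algebra $E$ that is still split by $K'$. When $K'=K(b^{1/p})$, we find $\beta\in E^\times$ such that every such Brauer class is a symbol $[c,\beta)$ with $c$ in $K$, and not merely in $E$. The device of taking $\beta=b-\rho^p$ comes from \cite{CFM}, and Lemma \ref{moore} is a version for \'etale algebras of a lemma there, which is related to work of Ledet \cite{Ledet}. The freedom to choose $c\in K$ then lets us build the cyclic extension one layer of degree $p$ at a time, in the spirit of Saltman \cite{Saltman}.

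The paper is organized as follows. In \S\ref{etalesection} we split Brauer classes of \'etale algebras, and in \S\ref{reductionsection} we reduce classes of tori to these. The upper bounds for tori and Theorem \ref{infinite} are proved in \S\ref{splittingsection}. Reductive groups are treated in \S\ref{reductivesection}, and the examples showing optimality are in \S\ref{optimalsection}.

\section{Artin--Schreier phenomena in \'etale algebras}\label{etalesection}

Throughout, $K$ has characteristic $p>0$, and its algebraic extensions are taken inside a fixed algebraic closure. We write $K_s$ for the separable closure, $\Gamma_K=\Gal(K_s/K)$, and $\wp(x)=x^p-x$. \'Etale algebras are finite and nonzero. We use three standard facts.

\begin{itemize}
\item[(A)] One has $\rH^j(\Gamma_K,C)=0$ for all $j\ge2$ and all discrete $p$-primary torsion modules $C$ \cite[II.2.2]{SerreGC}. In particular, the group of continuous characters $\Gamma_K\to\Q_p/\Z_p$ is $p$-divisible. The characters killed by $p$ are the Artin--Schreier characters $\chi_a$, $a\in K$.

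\item[(B)] If $K'/K$ is purely inseparable, then $K'\otimes_KK_s$ is a separable closure of $K'$, so that $\Gamma_{K'}=\Gamma_K$. Thus $L\mapsto LK'=L\otimes_KK'$ matches the finite separable extensions of $K$ with those of $K'$, preserving inclusions, degrees and Galois groups.

\item[(C)] For $a\in K$ and $\beta\in K^\times$, let $[a,\beta)\in\Br(K)[p]$ be the class of the cyclic algebra attached to $\chi_a$ and $\beta$. This symbol is additive in $a$ and multiplicative in $\beta$. It vanishes if $a\in\wp(K)$, and $[\beta,\beta)=0$ \cite[XIV, \S5]{SerreLF}. By a theorem of Albert, if $\beta\notin K^p$, then the classes split by $K(\beta^{1/p})$ are exactly the $[a,\beta)$ with $a\in K$ \cite[Ch.\,VII, Th.\,28]{Albert}.
\end{itemize}

Over an \'etale algebra, Brauer groups and symbols are taken factor by factor.

\begin{lemma}\label{moore}
If $K$ is infinite and $E$ is an \'etale $K$-algebra, then there is $\rho\in E$ such that $E=K\rho+\wp(E)$.
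\end{lemma}

\begin{proof}
Let $N=\dim_KE$, and let $\sigma_1,\dots,\sigma_N\colon E\to K_s$ be the $K$-algebra homomorphisms. Each nontrivial $\F_p$-linear combination of the $\sigma_i$ is a nonzero $K$-linear map. There are finitely many of these and $K$ is infinite, so some $\theta\in E$ lies in none of their kernels. The elements $\sigma_i(\theta)$ are then linearly independent over $\F_p$. Hence their Moore determinant
\[
\det\big(\sigma_i(\theta)^{p^j}\big)_{1\le i\le N,\ 0\le j<N}
\]
is nonzero \cite[\S1.3]{Goss}, and $\theta,\theta^p,\dots,\theta^{p^{N-1}}$ is a $K$-basis of $E$.

Put $\rho=\theta^{p^{N-1}}$. Since $x\equiv x^p$ modulo $\wp(E)$ for all $x\in E$, we have, for $a_j\in K$,
\[
\sum_{j=0}^{N-1}a_j\theta^{p^j}\equiv\Big(\sum_{j=0}^{N-1}a_j^{p^{N-1-j}}\Big)\rho\pmod{\wp(E)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{symbol}
Let $b\in K\setminus K^p$, let $K'=K(b^{1/p})$, and let $E$ be an \'etale $K$-algebra. There is $\beta\in E^\times$ such that
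\[
\ker\big[\Br(E)\to\Br(E\otimes_KK')\big]=\{[c,\beta): c\in K\}.
\]
\end{proposition}

\begin{proof}
The field $K$ is imperfect, hence infinite. Take $\rho$ as in Lemma \ref{moore}, and set $\beta=b-\rho^p$. Each factor $E_j$ of $E$ is separable over $K$, so $b$ is not a $p$th power in $E_j$. Therefore the component $\beta_j$ is not a $p$th power, and in particular is nonzero. Moreover $E_j(\beta_j^{1/p})=E_j\otimes_KK'$. By (C), the kernel in question consists of the symbols $[a,\beta)$ with $a\in E$.

Given $a\in E$, choose $\pi\in K$ with $a\equiv\pi\rho$ modulo $\wp(E)$. Then
\[
[a,\beta)=[\pi^p\rho^p,\beta)=[\pi^pb,\beta)-[\pi^p\beta,\beta).
\]
The last symbol vanishes. This is clear if $\pi=0$, and otherwise it equals $[\pi^p\beta,\pi^p\beta)=0$. So we may take $c=\pi^pb$.
\end{proof}

If $E$ is an \'etale algebra over a field $F$, we say that an extension $F'/F$ splits $\alpha\in\Br(E)$ when $\alpha$ vanishes in $\Br(E\otimes_FF')$. The next proposition starts from a cyclic extension $L_0$ that has already been built; this is what makes the induction work.

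\begin{proposition}\label{tower}
Let $L_0/K$ be a cyclic $p$-extension, $K'/K$ a purely inseparable extension of degree $p^e$, and $E$ an \'etale $L_0$-algebra. If $\alpha\in\Br(E)$ is split by $L_0K'$, then it is split by some $L\supset L_0$ such that $L/K$ is a cyclic $p$-extension and $[L:L_0]\le p^e$.
\end{proposition}

\begin{proof}
The case $e=0$ is trivial. Suppose that $e=1$, so that $K'=K(b^{1/p})$ for some $b$. Regard $E$ as an \'etale $K$-algebra, note that $E\otimes_{L_0}L_0K'=E\otimes_KK'$, and take $\beta$ as in Proposition \ref{symbol}.

Choose a character $\chi\colon\Gamma_K\to\Q_p/\Z_p$ with kernel $\Gamma_{L_0}$. By (A) there is a character $\psi$ of $\Gamma_K$ with $p\psi=\chi$. Its restriction to $\Gamma_{L_0}$ is killed by $p$, so equals $\chi_{a_0}$ for some $a_0\in L_0$. The class $\alpha-[a_0,\beta)$ vanishes over $E\otimes_KK'$. Hence Proposition \ref{symbol} gives $c\in K$ with
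\begin{equation}\label{shifted}
\alpha=[a_0+c,\beta).
\end{equation}
Let $L$ be the cyclic $p$-extension of $K$ cut out by $\psi'=\psi+\chi_c$. Since $p\psi'=\chi$, it contains $L_0$. Since $\psi'$ restricts to $\chi_{a_0+c}$ on $\Gamma_{L_0}$, it is generated over $L_0$ by a root of $z^p-z=a_0+c$. Thus $[L:L_0]\le p$, and $L$ splits $\alpha$ by (\ref{shifted}).

Now let $e\ge2$, and assume the result for smaller $e$ over all fields. Choose $K\subset K_1\subset K'$ with $[K_1:K]=p$. Apply the inductive hypothesis over $K_1$ to the extensions $L_0K_1$ and $K'$ and the algebra $E\otimes_KK_1$. By (B), the resulting field has the form $L_1K_1$, where $L_1/K$ is a cyclic $p$-extension containing $L_0$ and $[L_1:L_0]\le p^{e-1}$. Thus the image of $\alpha$ in $\Br(E\otimes_{L_0}L_1)$ is split by $L_1K_1$. The case $e=1$, applied to $L_1/K$ and $K_1/K$, completes the proof.
\end{proof}

\section{Reduction to Brauer classes}\label{reductionsection}

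For an \'etale $K$-algebra $E$, put $P=\R_{E/K}(\Gm)$. By Shapiro's lemma and Hilbert's Theorem 90,
\begin{equation}\label{shapiro}
\rH^1(L,P)=0\quad\text{and}\quad\rH^2(L,P)=\Br(E\otimes_KL)
\end{equation}
for every field extension $L/K$. The following resolutions are standard; compare \cite[\S0]{CTS}.

\begin{lemma}\label{resolutions}
Let $F/K$ be a finite Galois extension. Let $T$ be a torus and $M$ a group of multiplicative type and of finite type over $K$, both split by $F$. There are exact sequences
\[
0\to S\to P\to T\to0\qquad\text{and}\qquad0\to M\to S'\to P'\to0,
\]
in which $S$ and $S'$ are tori split by $F$, and $P$ and $P'$ are powers of $\R_{F/K}(\Gm)$. For every field extension $L/K$, the resulting maps $\rH^1(L,T)\to\rH^2(L,S)$ and $\rH^2(L,M)\to\rH^2(L,S')$ are injective.
\end{lemma}

\begin{proof}
Let $\Delta=\Gal(F/K)$. For the first sequence, write the cocharacter lattice $X_*(T)$ as a quotient of a free $\Z[\Delta]$-module of finite rank.

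For the second, write the character group as $X^*(M)=\Lambda_1/A$ with $\Lambda_1$ free of finite rank over $\Z[\Delta]$. Dualizing a surjection from a free module onto the dual lattice of $A$, we embed $A$ in a free module $\Lambda_2$ with torsion-free cokernel. The pushout $B$ of $\Lambda_1\leftarrow A\to\Lambda_2$ is an extension of $\Lambda_2/A$ by $\Lambda_1$, so is a lattice. It is also an extension of $X^*(M)$ by $\Lambda_2$. Take $X^*(S')=B$ and $X^*(P')=\Lambda_2$.

The injectivity follows from (\ref{shapiro}).
\end{proof}

The point of the next lemma is that a class can be lifted to a Brauer group without enlarging a given purely inseparable splitting field.

\begin{lemma}\label{lifting}
Let $T$ be a $K$-torus, and let $\xi\in\rH^i(K,T)$, $i>0$, be split by a finite purely inseparable extension $K'/K$. There are an \'etale $K$-algebra $E$ and a class $\alpha\in\Br(E)$ split by $K'$, such that every extension of $K$ that splits $\alpha$ also splits $\xi$.
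\end{lemma}

\begin{proof}
By Lemma \ref{resolutions} we may assume that $i\ge2$. Put $\Gamma=\Gamma_K=\Gamma_{K'}$ and $C=(K'_s)^\times/K_s^\times$. This is a discrete $p$-primary torsion $\Gamma$-module. For every $K$-torus $U$ there is an exact sequence of $\Gamma$-modules, functorial in $U$,
\[
0\longrightarrow U(K_s)\longrightarrow U(K'_s)\longrightarrow X_*(U)\otimes C\longrightarrow0.
\]
It gives an exact sequence
\begin{equation}\label{kernel}
\rH^{i-1}(\Gamma,X_*(U)\otimes C)\overset{\delta}{\longrightarrow}\rH^i(K,U)\longrightarrow\rH^i(K',U).
\end{equation}
Hence $\xi=\delta(\eta)$ for some $\eta\in\rH^{i-1}(\Gamma,X_*(T)\otimes C)$. If $i\ge3$, then $\eta=0$ by (A), and we take $\alpha=0$.

Let $i=2$, and choose $0\to S\to P\to T\to0$ as in Lemma \ref{resolutions}, with $P=\R_{E/K}(\Gm)$. The sequence of cocharacter lattices is split as a sequence of abelian groups, so it stays exact after tensoring with $C$. By (A), $\rH^2(\Gamma,X_*(S)\otimes C)=0$. Therefore $\eta$ lifts to some $\widetilde\eta\in\rH^1(\Gamma,X_*(P)\otimes C)$. The class $\alpha=\delta(\widetilde\eta)\in\rH^2(K,P)=\Br(E)$ maps to $\xi$, and it is split by $K'$ by (\ref{kernel}).
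\end{proof}

\section{Splitting cohomology classes}\label{splittingsection}

We first prove a relative form of Theorem \ref{transfer}, which is the case $L_0=K$.

\begin{theorem}\label{relative}
Let $L_0/K$ be a cyclic $p$-extension and $K'/K$ a purely inseparable extension of degree $p^e$. Let $T$ be an $L_0$-torus, and let $\xi\in\rH^i(L_0,T)$, $i>0$, be split by $L_0K'$. Then $\xi$ is split by some $L\supset L_0$ such that $L/K$ is a cyclic $p$-extension and $[L:L_0]\le p^e$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lifting} to the extension $L_0K'/L_0$, and apply Proposition \ref{tower} to the resulting Brauer class.
\end{proof}

It remains to supply purely inseparable splitting fields. The following lemma is well known. Part (ii) is the argument of \cite{BR} mentioned in the introduction; see \cite{Florence} for a related use of Frobenius.

\begin{lemma}\label{inseparable}
Let $T$ be a $K$-torus of dimension $d$, and let $\xi\in\rH^i(K,T)$ with $i>0$.
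\begin{itemize}
\item[(i)] One has $p^n\xi=0$ if and only if $K^{1/p^n}$ splits $\xi$. In that case a finite subextension of $K^{1/p^n}/K$ splits $\xi$.
\item[(ii)] If $i=1$ and $p^n\xi=0$, then $\xi$ is split by a purely inseparable extension of degree dividing $p^{nd}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $p^n$th power map is a $\Gamma_K$-isomorphism from $T(K_s^{1/p^n})=X_*(T)\otimes(K_s^{1/p^n})^\times$ onto $T(K_s)$. So multiplication by $p^n$ on $\rH^i(K,T)$ is restriction to $K^{1/p^n}$ followed by an isomorphism. The last assertion holds because Galois cohomology commutes with direct limits of coefficients.

(ii) By the fppf Kummer sequence, $\xi$ comes from a torsor $Y$ under the infinitesimal group $T[p^n]$, which has order $p^{nd}$. Then $Y$ has a single geometric point and is the spectrum of a local $K$-algebra of dimension $p^{nd}$. The residue field is purely inseparable over $K$, has degree dividing $p^{nd}$, and splits $\xi$.
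\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{global}]
If $r<\infty$, then $[K^{1/p^n}:K]=p^{nr}$. So Theorem \ref{main} follows from Lemma \ref{inseparable} and Theorem \ref{transfer}. In the corollary, we obtain a cyclic splitting field of degree dividing $p^n$. By restriction and corestriction, its degree is divisible by the order of the class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
It suffices to show that $L$ splits every $p$-primary class of positive degree of every torus defined over $K$. Indeed, an $L$-torus $T$ and a class $\xi\in\rH^i(L,T)[p^n]$ descend to a torus $T_F$ and a $p^n$-torsion class $\xi_F$ over some finite subextension $F/K$ of $L$. View $\xi_F$ in $\rH^i(K,\R_{F/K}(T_F))$. Its restriction to $L$ lies in $\rH^i(F\otimes_KL,T_F)$ and has $\xi$ as one of its components.

Part (i) now follows from Theorem \ref{main}. In (ii), the field $K_s$ is countable and $\Gamma_K$ has countably many open subgroups. So there are countably many $K$-tori up to isomorphism, each with countable cohomology. List all their $p$-primary classes of positive degree as $\xi_1,\xi_2,\dots$, and let $L_0/K$ be cyclic of degree $p$.

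Suppose that the cyclic $p$-extension $L_{j-1}$ has been chosen. By Lemma \ref{inseparable}(i) and Theorem \ref{relative}, it lies in a cyclic $p$-extension $L_j/K$ that splits $\xi_j$. By the divisibility in (A), we may enlarge $L_j$ so that $L_j\ne L_{j-1}$. The union $L$ of the $L_j$ has Galois group $\Z_p$ and splits every $\xi_j$.
\end{proof}

\begin{remark}
Countability cannot be dropped in (ii). Let $K=k(t)$, where $k$ is an uncountable field with two independent Artin--Schreier characters. Any $\Z_p$-extension $L/K$ is unramified at $t=\lambda$ for some $\lambda\in k$. The residue extension there is procyclic, so some $\chi_a$ with $a\in k$ stays nonzero on it. Then $[a,t-\lambda)$ is nonzero in $\Br(L)$.
\end{remark}

\begin{proof}[Proof of the upper bound in Theorem \ref{otherprimes}]
Let $F/K$ be the given Galois extension. The class $\xi$ comes from $\rH^i(K,T[\ell^n])$, and $K$ has $\ell$-cohomological dimension $2$ \cite[II.4.2]{SerreGC}. So $\xi=0$ if $i\ge3$, and by Lemma \ref{resolutions} we may assume that $i=2$.

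Choose $0\to S\to P\to T\to0$ as in that lemma. It remains exact on $\ell^n$-torsion, and $\rH^3(K,S[\ell^n])=0$. Hence $\xi$ comes from $\rH^2(K,P)[\ell^n]$, that is, from a finite tuple of classes in $\Br(F)[\ell^n]$. Let $\Sigma$ be the finite set of places of $K$ below the places where one of these classes has nonzero invariant.

The Grunwald--Wang theorem has no special case for function fields \cite[(9.2.8)]{NSW}. It gives a cyclic extension $L/K$ of degree $\ell^{n+a}$ whose completion $L_v$ at each $v\in\Sigma$ is the unramified extension of that degree. For a place $w\mid v$ of $F$, the residue degree of $F_w/K_v$ is the order of a cyclic subquotient of $\Delta$, so its $\ell$-part divides $\ell^a$. Therefore $\ell^n\mid[L_vF_w:F_w]$. All local invariants of our classes thus vanish over $F\otimes_KL$, and $L$ splits $\xi$.
\end{proof}

\section{Splitting torsors under reductive groups}\label{reductivesection}

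The idea is that, after a cyclic $p$-extension, a torsor becomes isomorphic to arbitrarily high Frobenius twists of itself. Since Frobenius turns purely inseparable points into rational ones, this produces the points that we need.

Let $H$ be a smooth affine $\F_p$-group whose identity component $H^0$ is reductive with split maximal torus $T_0$. Let $N$ be the normalizer of $T_0$ in $H$, and assume that the finite \'etale group $\Omega=N/T_0$ is constant. Write $|\Omega|=p^ku$ with $p\nmid u$. Given a cocycle $c\colon\Gamma_K\to H(K_s)$ and a quasi-projective $\F_p$-variety $V$ with an action of $H$, let ${}_cV$ be the twist of $V_K$ by $c$. Its geometric points are those of $V$, with Galois action $v\mapsto c_\sigma\sigma(v)$.

\begin{proposition}\label{frobenius}
Let $K$ have $p$-rank $r$. For every cocycle $c$ as above there is a cyclic extension $L/K$ of degree dividing $p^{k\min(r,\dim T_0)}$ with the following property. For every $V$ as above, if ${}_cV$ has a point over a purely inseparable extension of $K$, then it has an $L$-point.
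\end{proposition}

\begin{proof}
We begin with the usual reduction to $N$. The twisted group ${}_cH^0$ has a maximal torus defined over $K$ \cite[Exp.\,XIV, Th.\,1.1]{SGA3}. Over $K_s$ this torus equals $hT_0h^{-1}$ for some $h\in H^0(K_s)$, and then $h^{-1}c_\sigma\sigma(h)\in N(K_s)$. So we may assume that $c$ takes values in $N(K_s)$.

Let $T$ be the twist of $T_0$ by $c$. It is split by a Galois extension whose group is a subgroup of $\Omega$, so $\rH^1(K,T)$ is killed by $p^ku$.

Let $\phi$ denote the Frobenius endomorphism of any $\F_p$-scheme. On geometric points it commutes with $\Gamma_K$. It is the identity on $\Omega$ and the $p$th power map on $T_0$. Hence $z_\sigma=\phi(c_\sigma)c_\sigma^{-1}$ lies in $T_0(K_s)$, and
\[
z_{\sigma\tau}=z_\sigma\cdot c_\sigma\sigma(z_\tau)c_\sigma^{-1}.
\]
Thus $z$ is a cocycle for $T$. By induction on $j$,
\[
\phi^j(c_\sigma)=z_\sigma^{s_j}c_\sigma,\qquad s_j=1+p+\dots+p^{j-1}.
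\]
The class $u[z]\in\rH^1(K,T)$ is killed by $p^k$. By Theorem \ref{main} it is split by a cyclic extension $L/K$ of the stated degree.

Now suppose that $v$ is a purely inseparable point of ${}_cV$. Choose $j$ with $p^j\equiv1\pmod{u(p-1)}$, and so large that $v\in V(K_s^{1/p^j})$. Then $u\mid s_j$, so $z^{s_j}$ is a coboundary over $L$. That is, there is $t\in T_0(K_s)$ with
\[
\phi^j(c_\sigma)=t^{-1}c_\sigma\sigma(t)\qquad\text{for all }\sigma\in\Gamma_L.
\]
The point $v'=t\,\phi^j(v)$ lies in $V(K_s)$. Since $c_\sigma\sigma(v)=v$, we have for $\sigma\in\Gamma_L$
\[
c_\sigma\sigma(v')=t\,\phi^j(c_\sigma)\,\sigma(\phi^j(v))=t\,\phi^j(c_\sigma\sigma(v))=v'.
\]
So $v'\in{}_cV(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive}]
(i) Let $G_0$ be the pinned split $\F_p$-group with the same root datum as $G$. Let $\Theta$ act on it by pinned automorphisms, and put $A=G_0^{\mathrm{ad}}\rtimes\Theta$. Then $G$ is the twist of $G_0$ by a cocycle $a_\sigma\in A(K_s)$ \cite[Exp.\,XXIV, Th.\,1.3]{SGA3}.

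Let $H=G_0\rtimes A$ act on $V=G_0$ by $(g,a)\cdot v=g\,a(v)$. Regard $X$ as a right torsor, choose $x\in X(K_s)$, and write $\sigma(x)=xg_\sigma$. Then $\sigma(xv)=x\,g_\sigma a_\sigma(\sigma v)$ for $v\in G_0(K_s)$. Hence $X\simeq{}_cV$ for the cocycle $c_\sigma=(g_\sigma,a_\sigma)$.

The group $H^0=G_0\rtimes G_0^{\mathrm{ad}}$ is split reductive of rank at most $2d$, and its Weyl group has order $|W|^2$. The subgroup $\Theta\subset H(\F_p)$ normalizes the standard maximal torus and maps isomorphically onto $H/H^0$. So $\Omega$ is constant of order $|W|^2|\Theta|$, and Proposition \ref{frobenius} applies.

(ii) By \cite[Prop.-D\'ef.\,3.1]{CT}, there is a central extension $1\to S\to G'\to G\to1$ in which $S$ is a torus and $G'$ is an extension of a torus $\R_{E/K}(\Gm)$ by a simply connected semisimple group. Simply connected semisimple groups have trivial $\rH^1$ over global function fields \cite{Harder}. Hence $\rH^1(L,G')=1$ for every finite $L/K$. It follows that $X(L)\ne\emptyset$ if and only if $L$ splits the image of $[X]$ in $\rH^2(K,S)$. Now apply Theorem \ref{transfer}.
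\end{proof}

\section{Optimality of the bounds}\label{optimalsection}

\begin{proof}[Proof of Theorem \ref{optimal}]
Choose a prime $q\equiv1\pmod{4p^n}$. Put $\Delta=\mathrm{SL}_2(\F_q)$ and $m=|\Delta|=q(q^2-1)$, so that $p^n\mid m$.

We claim that $\Delta$ has no proper subgroup of $p$-power index. Such a subgroup would contain a Sylow $q$-subgroup of $\Delta$. It would contain only one, because any two of them generate $\Delta$. It would therefore lie in a Borel subgroup, and its index would be divisible by $q+1$. But $q+1>2$ and $q+1\equiv2\pmod{4p}$, so $q+1$ is not a power of $p$.

Let $k_1/k$ be a Galois extension of perfect fields of characteristic $p$ with group $\Delta$. For instance, let $\Delta$ permute the variables in the perfect closure $k_1$ of $\F_p(x_g:g\in\Delta)$. Set
\[
K=k(\!(t_1)\!)\cdots(\!(t_r)\!),\qquad F=k_1\otimes_kK.
\]
Then $K$ has $p$-rank $r$. Let $T_1$ be the norm one torus of $F/K$, so that $\rH^1(L,T_1)$ is the quotient of $L^\times$ by the norms from $F\otimes_KL$. Take $T=T_1^r$, and let $\xi\in\rH^1(K,T)$ be the class of
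\[
\big(t_1^{m/p^n},\dots,t_r^{m/p^n}\big).
\]
Each $t_j^m$ is a norm, so $p^n\xi=0$. Clearly $F$ splits both $T$ and $\xi$.

Let $L/K$ be a finite extension of $p$-power degree. The standard valuation $v$ of $K$, with value group $\Z^r$, extends uniquely to $L$. Let $\Lambda\simeq\Z^r$ be the value group of $L$ and $l$ its residue field. Since $K$ is built from successive complete discretely valued fields, $[L:K]=[\Lambda:\Z^r][l:k]$. So $[l:k]$ is a power of $p$, and the claim shows that $k_1\otimes_kl$ is a field. Thus $F\otimes_KL$ is an unramified field extension of $L$ of degree $m$, and its norms have values in $m\Lambda$.

Taking $L=K$, we see that $\xi$ has order exactly $p^n$. If $L$ splits $\xi$, then $v(t_j)\in p^n\Lambda$ for every $j$. Hence $\Z^r\subset p^n\Lambda$, and $[L:K]\ge p^{nr}$.

This settles the case $i=1$. For $i=2$, take the image of $\xi$ in $\rH^2(K,S)$ under the first injection of Lemma \ref{resolutions}. It has the same order and the same splitting fields.
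\end{proof}

\begin{remark}\label{dimension}
The exponent in the bound $p^{nd}$ must grow linearly with $d$. Let $k_1,\dots,k_r$ be linearly disjoint cyclic extensions of degree $p^n$ of a field $k$ of characteristic $p$, and let $K=k(\!(t_1)\!)\cdots(\!(t_r)\!)$. The product of the corresponding norm one tori has dimension $d=r(p^n-1)$. A splitting field of the class $(t_1,\dots,t_r)$ splits the tensor product of the cyclic algebras $(k_jK/K,t_j)$. This product is an iterated twisted Laurent series ring, hence a division algebra of degree $p^{nr}$. In particular, the bound $p^{nd}$ is attained when $p^n=2$.

Finding the best bound for all $p$, $n$ and $d$ is tied to a classical problem. For $F/K$ separable of degree $p$, the torus $\R_{F/K}(\Gm)/\Gm$ has dimension $p-1$, and its $\rH^1$ is the relative Brauer group of $F/K$. So the bound $p$ for $n=1$ and $d=p-1$ would imply that all division algebras of degree $p$ in characteristic $p$ are cyclic.
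\end{remark}

\begin{proof}[Proof of the sharpness in Theorem \ref{otherprimes}]
For $a=0$, any class of order $\ell^n$ in $\Br(K)$ will do. For $a\ge1$, choose a prime power $q\equiv1\pmod{\ell^a}$ and put
\[
K=\F_q(t),\qquad F=\F_{q^{\ell^a}}(t^{1/\ell^a}),\qquad T=\R_{F/K}(\Gm).
\]
Then $\Delta\simeq(\Z/\ell^a\Z)^2$. There is a single place $w$ of $F$ above the place $v$ given by $t=0$. Choose $\xi\in\rH^2(K,T)=\Br(F)$ of order $\ell^n$ with invariant $1/\ell^n$ at $w$.

Let $L/K$ be a finite splitting field of $\xi$, let $u\mid v$ be a place of $L$, and put $J=L_u\cap F_w$. Then $[L_u:J]=[L_uF_w:F_w]$ is divisible by $\ell^n$. The groups $J^\times/(J^\times)^\ell$ and $L_u^\times/(L_u^\times)^\ell$ both have order $\ell^2$, and the map between them is not injective. Indeed, if $\ell$ divides the residue degree of $L_u/J$, then the map kills the units. If $\ell$ divides the ramification index, then its image lies in the classes of units, which form a group of order $\ell$. So $L_u$ contains a Kummer extension $J'/J$ of degree $\ell$.

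Suppose that $[J:K_v]<\ell^a$. Then $\Gal(F_w/J)$ has order greater than $\ell^a$, so is not cyclic. Hence $F_w$ contains every Kummer extension of $J$ of degree $\ell$. This gives $J'\subset L_u\cap F_w=J$, a contradiction.

Therefore $\ell^a\mid[J:K_v]$, and $\ell^{n+a}\mid[L_u:K_v]$. Summing over $u$ gives $\ell^{n+a}\mid[L:K]$. Together with the upper bound, this shows that the index of $\xi$ is $\ell^{n+a}$.
\end{proof}

\end{document}
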